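\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Constructing Spheres with Large Transversal Numbers\\ from Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sets of vertices of a simplicial sphere that contain no facet. First, we realize shuffles of a path by layers in a triangulated $3$-sphere and lift the construction to higher dimensions by stacking. Next, using random shuffles, we construct in each dimension at least three spheres with $n$ vertices in which every set of $n^{1-\epsilon}$ vertices contains a facet. Their transversal ratio tends to $1$, which answers a question of Briggs--Dobbins--Lee in all these dimensions. For $3$-spheres we determine the exponents: the maximum transversal number is $n-n^{2/3+o(1)}$, and the maximum weak chromatic number is $n^{1/3+o(1)}$.
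\end{abstract}

\section{Introduction}

The transversal number $\tau(\Sigma)$ of a simplicial sphere $\Sigma$ is the least number of vertices needed to meet every facet. For a $2$-sphere with $n$ vertices, the four color theorem gives
\[
\tau(\Sigma)\le n/2,
\]
because the two smallest color classes together meet every triangle. Transversal numbers of geometric hypergraphs were studied by Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{AKMM}, and those of polytopes appear in the work of Holmsen, Pach and Tverberg~\cite{HPT}. Briggs, Dobbins and Lee~\cite{BDL} asked how large the ratio $\tau(\Sigma)/n$ can be for spheres of a fixed dimension at least three, and in particular whether it stays bounded away from~$1$. See~\cite{NZ1} for a survey.

A closely related invariant is the weak chromatic number $\chi(\Sigma)$, the least number of colors for the vertices such that no facet is monochromatic. Improving on~\cite{HPPT}, it was shown in~\cite{BDL} that every $3$-sphere satisfies
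\[
\chi(\Sigma)=O\bigl(n^{1/3}\bigr).
\]
Both invariants are governed by the largest size $\alpha(\Sigma)$ of a vertex set containing no facet, since $\tau=n-\alpha$ and $\chi\ge n/\alpha$.

Several constructions give lower bounds. In~\cite{BDL} there is an infinite family of $3$-spheres with transversal ratio $11/21$. Novik and Zheng obtained the ratio $2/5-o(1)$ in all even dimensions at least four~\cite{NZ1}, and later the ratios $4/7$, $1/2$ and $6/11$ in dimensions three, four and five~\cite{NZ2}. Lee and Nevo~\cite{LN} proved that $\chi$ is unbounded in each dimension at least three. This does not bound $\alpha/n$, since a sphere that needs many colors may do so on a small part of its vertex set. More recently, Dobbins and Lee~\cite{DL} used the density Hales--Jewett theorem to construct polytopes of dimension at least five with transversal ratio tending to~$1$.\footnote{The preprint \cite{DL} is quoted from memory. None of the papers discussed in this paragraph is used in our proofs.} To our knowledge, $4/7$ is the best ratio known for large $3$-spheres, and no bound $\alpha\le n^{1-\epsilon}$ is known in any dimension.

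In this paper, we prove such a bound in every dimension at least three. For $d\ge4$ and $n>d$, we construct a $(d-1)$-sphere with $n$ vertices and
\[
\alpha(\Sigma)=O\bigl(n^{\theta}(\log n)^{10/3}\bigr),\qquad \theta=1-\frac{1}{3(\lceil d/2\rceil-1)}.
\]
For $3$-spheres we have $\theta=2/3$. This exponent is optimal, and the above bound on $\chi$ is therefore sharp up to logarithmic factors. For $d\ge5$ we do not determine the optimal exponent, and we make no claim that our spheres are polytopal.

The method has a parallel in the work of Mihalache and Mochida~\cite{MM} on polygon equations, which are algebraic forms of Pachner moves. Extending~\cite{DMH,KS}, they build an operator of Yang--Baxter type by separating interleaved legs into two classes, which are handled by a polygon operator and by its dual, with a mixed relation between the two. They also stack two commuting solutions to obtain a solution of higher order. Our operations on triangulations loosely resemble these two mechanisms. We separate the vertices of a path into two classes, handle them on the two sides of a cycle, and add mixed edges; the resulting layer shuffles the path. We then stack two shuffled paths in a join, where moves in the two factors commute. No theorem of~\cite{MM} is needed. Inserting new edges near the star of an edge goes back to Walkup~\cite{Wal}, and joins of paths were used to build many spheres in~\cite{NSW}. Our random shuffles are the inverse Gilbert--Shannon--Reeds shuffles, see~\cite{BD}.

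The paper has five further sections. Section~\ref{sec:balls} describes how we replace balls inside a sphere. In Section~\ref{sec:shuffles}, we construct the layers that shuffle a path and that join two paths. Section~\ref{sec:stacking} raises the dimension by stacking. In Section~\ref{sec:examples}, we find a long sequence of shuffles that never creates an edge twice. The main results are proved in Section~\ref{sec:main}.

All complexes are finite simplicial complexes, and the balls and spheres that we construct are PL. Implicit constants depend only on the dimension.

\section{Replacing balls}\label{sec:balls}

In this section, we set up the operation by which all our spheres are built.

We identify a simplex with its vertex set and with the complex of its faces, and we write $*$ for the join. If $A$ is a pure subcomplex of $\Sigma$ of full dimension, then $\Sigma-A$ denotes the complex generated by the facets of $\Sigma$ that are not in $A$. We use the following standard facts~\cite{RS}:
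\begin{itemize}\itemsep=0pt
\item If $A$ is a ball of full dimension in a sphere $\Theta$, then $\Theta-A$ is a ball, and $A\cap(\Theta-A)$ is the boundary of both.
\item A PL homeomorphism between the boundaries of two balls extends to the balls.
\item Two balls of the same dimension that meet exactly in their common boundary form a sphere. If they meet in a ball of codimension one lying in both boundaries, they form a ball.
\item A join of balls is a ball, with $\partial(A*A')=(\partial A*A')\cup(A*\partial A')$. A join of spheres is a sphere.
\end{itemize}

\begin{Lemma}\label{lem:replace}
Let $\Sigma$ be a sphere or a ball, and let $\Theta$ be a sphere of the same dimension. Suppose that $A=\Sigma\cap\Theta$ is a ball of that dimension. Then
\[
\Sigma\#\Theta:=(\Sigma-A)\cup(\Theta-A)
\]
is PL homeomorphic to $\Sigma$.
\end{Lemma}

\begin{proof}
The complex $\Sigma-A$ meets $A$ and $\Theta-A$ in the same subcomplex of $\partial A=\partial(\Theta-A)$. Extend the identity of $\partial A$ to a PL homeomorphism $A\to\Theta-A$, and use the identity on $\Sigma-A$.
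\end{proof}

\begin{Definition}
A \emph{tube} is a $3$-ball $e*C$, where $e$ is an edge and $C$ is a cycle of length at least four.

Let $S$ be a $2$-sphere containing $C$, let $D_1,D_2\subset S$ be the two discs bounded by $C$, and let $e=\{y,z\}$ be disjoint from $S$. We put
\[
\Phi(S,C,e):=(y*D_1)\cup(e*C)\cup(z*D_2).
\]
\end{Definition}

The complex $\Phi(S,C,e)$ is a $3$-ball with boundary $S$. Indeed, it is obtained from the cone $z*S$ by replacing the ball $z*D_1$ with the cone from $y$ over the boundary of that ball.

\begin{Lemma}\label{lem:layer}
Let $\Sigma$ be a $3$-sphere containing a tube $e*C$. Let $N$ be a $3$-ball with $C\subset\partial N$ and $N\cap\Sigma=C$. Then there is a $3$-sphere $\Sigma'$ with the following properties:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Its vertices are those of $\Sigma$ and those of $N$.
\item[$(2)$] It contains $N$ and all facets of $\Sigma$ outside the tube.
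\item[$(3)$] Each of its edges that is disjoint from $e$ is an edge of $\Sigma$ or of $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The complex $\Theta=N\cup\Phi(\partial N,C,e)$ is a $3$-sphere. Each of its faces is the union of a face $\varphi$ of $N$ and a subset of $e$. If such a face lies in $\Sigma$, then $\varphi\in C$. Hence $\Theta\cap\Sigma=e*C$, and we take $\Sigma'=\Sigma\#\Theta$.
\end{proof}

We call this operation \emph{inserting the layer $N$}. A typical layer is $N=\Phi(S,C',e')$, where the $2$-sphere $S$ contains $C$ and another cycle $C'$, and $e'$ consists of two new vertices. This layer contains the tube $e'*C'$. Since $C$ contains no $3$-cycle, the condition $N\cap\Sigma=C$ holds as soon as no vertex or edge of $S$ outside $C$ belongs to $\Sigma$.

\section{Shuffles}\label{sec:shuffles}

In this section, we construct two operations on $3$-spheres. Each acts on paths of arbitrary length but uses only a bounded number of new vertices.

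\begin{Definition}
A \emph{configuration} consists of a $3$-sphere $\Sigma$, a tube $e*C$ in $\Sigma$, and $m\ge2$ disjoint paths in $C$, each with at least two vertices, no two of which are joined by an edge of $C$. These paths are the \emph{block paths}, and their vertices are the \emph{tokens}. All other vertices of $\Sigma$ are \emph{auxiliary}.
\end{Definition}

Each block path is given a direction, so that we may also regard it as a sequence of tokens.

\begin{Definition}[shuffle]
Let $P$ be a path, and let $\beta$ assign to each of its vertices a bit, with both values occurring. The \emph{shuffle} $P^\beta$ is the path that lists first the vertices with bit $0$ and then those with bit $1$, each class in its order along $P$. Its edge between the two classes is the \emph{junction}.

A pair $\{u,w\}$ is \emph{mixed} if $u$ is the last vertex before $w$ in $P$ whose bit differs from that of $w$. We write $E(P,\beta)$ for the set consisting of the edges of $P$, the edges of $P^\beta$ and the mixed pairs.
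\end{Definition}

\begin{Example}
Let $P=1,2,3,4,5,6$, with bits $0,1,1,0,1,0$. Then $P^\beta=1,4,6,2,3,5$. The junction is $26$, and the mixed pairs are $12$, $13$, $34$, $45$ and $56$.
\end{Example}

\begin{Proposition}\label{prop:shuffle}
Let $P$ be a block path of a configuration. Suppose that
\begin{enumerate}\itemsep=0pt
\item[$(1)$] no pair in $E(P,\beta)$ is an edge of $\Sigma$, except for the edges of $P$;
\item[$(2)$] the junction is neither an edge of $P$ nor a mixed pair.
\end{enumerate}
Then, by adding $17$ auxiliary vertices, we obtain a configuration in which $P$ is replaced by $P^\beta$ and the other block paths are unchanged. All new edges between tokens lie in $E(P,\beta)$, and every facet consisting of tokens is retained.
\end{Proposition}

\begin{proof}
Let $p^-$ and $p^+$ be the vertices of $C$ just before and just after $P$. Let $f_i$ and $l_i$ be the first and last vertices of $P$ with bit $i$. We insert two layers.

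For the first layer, draw $C$ as a circle in the $2$-sphere. Consider a maximal run of tokens with bit $1$ in $P$ that is preceded by a token $u$ and followed by a token $u'$ of $P$. Inside the circle, draw the chord $uu'$, and triangulate the polygon that it cuts off by the fan at $u$. Do this for all such runs. Then do the same outside the circle for the runs with bit $0$.

The polygons on one side lie over arcs with disjoint interiors, so no chords cross. No chord is drawn twice. Indeed, a chord with equal bits is inside exactly when both bits are $0$, and a chord with different bits is inside exactly when its earlier end has bit $0$. Each chord is an edge of $P^\beta$ with equal bits, or a mixed pair.

The inside polygons lie over the arc from $f_0$ to $l_0$, and the outside polygons lie over the arc from $f_1$ to $l_1$. We can therefore add, without crossings, three paths of length two with new midpoints $v_1,v_2,v_3$:
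\begin{itemize}\itemsep=0pt
\item $p^-,v_1,f_0$, inside the circle;
\item $l_0,v_2,l_1$, inside if $l_1$ is the last vertex of $P$, and outside otherwise;
\item $f_1,v_3,p^+$, outside the circle.
\end{itemize}
The resulting plane graph is simple and $2$-connected, and it has five faces besides the triangles of the fans. Coning each of these five faces from a new vertex gives a $2$-sphere $S$. It contains the cycle $C'$ obtained from $C$ by replacing $P$ with
\[
v_1,\ f_0,\dots,l_0,\ v_2,\ l_1,\dots,f_1,\ v_3,
\]
where the tokens with bit $0$ appear in their order and those with bit $1$ in reverse order. By~(1), we may insert the layer $\Phi(S,C',e')$, where $e'$ is a new edge. This uses $10$ new vertices.

For the second layer, draw $C'$ as a circle. Add the junction $l_0f_1$ inside, and add a path $l_1,v_4,v_3$ with a new midpoint outside. Cone each of the four faces from a new vertex to obtain a $2$-sphere $S'$. It contains the cycle $C''$ obtained from $C$ by replacing $P$ with $v_1,P^\beta,v_4,v_3$. By (1) and (2), the junction is not yet an edge, so we may insert $\Phi(S',C'',e'')$, where $e''$ is a new edge. This uses $7$ new vertices.

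The remaining claims follow from Lemma~\ref{lem:layer}, since every facet of a tube used here contains auxiliary vertices.
\end{proof}

\begin{Proposition}\label{prop:join}
Let $P$ and $P'$ be two block paths of a configuration, and suppose that no edge of $\Sigma$ joins them. Then, by adding $5$ auxiliary vertices, we obtain a configuration with the same block paths whose sphere contains $P*P'$. All new edges between tokens join $P$ to $P'$, and every facet consisting of tokens is retained.
\end{Proposition}

\begin{proof}
Write $P=p_1,\dots,p_r$ and $P'=q_1,\dots,q_s$ in the cyclic order of $C$. The boundary of the $3$-ball $P*P'$ is the union of the two discs
\[
\Delta^+=(p_1*P')\cup(P*q_1),\qquad \Delta^-=(p_r*P')\cup(P*q_s).
\]
They meet in the cycle formed by $P$, $P'$ and the edges $p_rq_1$ and $q_sp_1$.

Add these two edges to $C$ as chords inside the circle. Fill the face between them by $\Delta^+$, and cone each of the other three faces from a new vertex. This gives a $2$-sphere $S$. For a new edge $e'$, the balls $\Phi(S,C,e')$ and $P*P'$ meet exactly in $\Delta^+$. Their union $N$ is thus a ball, whose boundary is $S$ with $\Delta^+$ replaced by $\Delta^-$. In particular, $C\subset\partial N$.

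Every face of $N$ outside $C$ contains a new vertex or an edge from $P$ to $P'$. Hence $N\cap\Sigma=C$, and we insert $N$. It contains the tube $e'*C$.
\end{proof}

\section{Stacking}\label{sec:stacking}

The facets of $P*P'$ consist of two consecutive tokens from each path. In higher dimensions we need longer subpaths. We obtain them by modifying the two factors of a join one after the other, as a geometric counterpart of the stacking of commuting solutions in~\cite[Section~4]{MM}.

A \emph{long pair} of a path is a pair of its vertices that are not consecutive. For a path $X$, we write $V(X)$ for its vertex set.

\begin{Lemma}\label{lem:cyclic}
Let $X$ be a path with $a\ge3$ vertices, and let $W$ be a simplex with $a-2$ further vertices. There is an $a$-ball $\Omega_X$ on the vertex set $W\cup V(X)$ whose boundary contains the ball $W*X$ and the simplex $V(X)$. Every face of $\Omega_X$ outside $W*X$ contains a long pair of $X$.
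\end{Lemma}

\begin{proof}
Place the vertices of $W$, followed by those of $X$ in order, on the moment curve in $\mathbb R^a$. Let $\Omega_X$ be a triangulation of their convex hull without new vertices. By Gale's evenness condition~\cite{Zie}, an $a$-set is a facet of this polytope if any two vertices outside it are separated by an even number of its elements. This holds for $V(X)$, and for the union of $W$ with any edge of $X$. Finally, a subset of $W\cup V(X)$ without a long pair is a face of $W*X$.
\end{proof}

\begin{Proposition}\label{prop:stack}
Let $a,a'\ge2$ and $d=a+a'$. Let $\Sigma$ be a $(d-1)$-sphere containing
\[
A=(W*P)*(W'*P'),
\]
where $P,P'$ are paths and $W,W'$ are simplices with $a-2$ and $a'-2$ vertices. Let $\mathcal X$ and $\mathcal X'$ be families of disjoint subpaths of $P$ and $P'$, with $a$ and $a'$ vertices, respectively. Suppose that no long pair of any of these subpaths is an edge of $\Sigma$.

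Then there is a $(d-1)$-sphere on the same vertices in which $V(X)\cup V(X')$ is a facet for all $X\in\mathcal X$ and $X'\in\mathcal X'$. It contains every facet of $\Sigma$ outside $A$, and its only new edges are long pairs of these subpaths.
\end{Proposition}

\begin{proof}
Start with $Q=W*P$ and $Q'=W'*P'$. We change $Q$, $Q'$ and $\Sigma$ in steps, keeping $Q$ and $Q'$ balls with $Q*Q'\subset\Sigma$.

If $a=2$, the members of $\mathcal X$ are already facets of $Q$. If $a\ge3$, take the paths $X\in\mathcal X$ in turn. The complex $\Theta=\partial(\Omega_X*Q')$ is a $(d-1)$-sphere containing $\partial\Omega_X*Q'$. No long pair of $X$ is an edge of $\Sigma$, so Lemma~\ref{lem:cyclic} gives
\[
\Theta\cap\Sigma=(W*X)*Q',\qquad \partial\Omega_X\cap Q=W*X.
\]
Replace $\Sigma$ by $\Sigma\#\Theta$ and $Q$ by $Q\#\partial\Omega_X$. The inclusion $Q*Q'\subset\Sigma$ still holds, and $V(X)$ is now a facet of $Q$. No vertex is lost, because an interior face of a join of two balls has vertices in both factors. The only new edges are long pairs of $X$. Since the members of $\mathcal X$ are disjoint, the next step is again possible, and it keeps the facet $V(X)$.

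Now repeat the procedure for $\mathcal X'$, exchanging the roles of the two factors and using the ball $Q$ just obtained. At the end, $Q*Q'$ contains all the required facets. Each step removes only facets of the current $Q*Q'$, and these are facets of $A$ or were created in earlier steps.
\end{proof}

\section{Examples of shuffle sequences}\label{sec:examples}

To apply Proposition~\ref{prop:shuffle} repeatedly, we need shuffles that never create an edge twice. We also want every large set of tokens to contain short subpaths at many times. In this section, we show that random shuffles have both properties after some tokens are discarded.

Fix $a\ge2$. Let $\ell$ be a large integer, and let $\kappa$ be the power of two with $8\ell\le\kappa<16\ell$. Put
\begin{equation}\label{eq:parameters}
B=2^\ell,\qquad h=\ell+1+2a,\qquad m=\left\lfloor\frac{\sqrt B}{14a\kappa h}\right\rfloor,\qquad T=mh,\qquad c_j=jh-a\quad(1\le j\le m).
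\end{equation}
Thus $m=\Theta(\sqrt B/\ell^2)$.

\begin{Proposition}\label{prop:sequence}
There is a constant $\Lambda=\Lambda(a)\ge1$ such that the following holds for all large $\ell$. There are paths $P_0,\dots,P_T$ on a common set of between $B/2$ and $B$ tokens, with $P_{t+1}=P_t^{\beta_{t+1}}$, and families $\mathcal X_j$ of disjoint $a$-vertex subpaths of $P_{c_j}$, with these properties, where $E_t=E(P_t,\beta_{t+1})$:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] A pair in $E_t$ that is not an edge of $P_t$ lies in no $E_s$ with $s<t$. The junction of $P_{t+1}$ is neither an edge of $P_t$ nor a mixed pair of $(P_t,\beta_{t+1})$.
\item[$(2)$] A long pair of a member of $\mathcal X_j$ lies in no $E_t$, and it is not a long pair of a member of $\mathcal X_{j'}$ with $j'\ne j$.
\item[$(3)$] For $1\le q\le m$, every set of at least $B(\Lambda\ell/q)^{1/(a-1)}$ tokens contains a member of $\mathcal X_j$ for all but at most $q-1$ values of $j$.
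\end{enumerate}
\end{Proposition}

The proof occupies the rest of the section. Take tokens $1,\dots,B$, and give each token $u$ independent uniform bits $\beta_t(u)$ for all integers $t\le T$. Its \emph{key} at time $t$ is
\[
x_t(u)=\sum_{i\ge0}\beta_{t-i}(u)2^{-i-1},\qquad\text{so that}\qquad x_{t+1}(u)=\frac{\beta_{t+1}(u)+x_t(u)}2.
\]
Each key is uniform in $[0,1]$. Almost surely, the keys at each time are distinct and are not dyadic rationals. For any set of tokens, the order by $x_{t+1}$ is the shuffle of the order by $x_t$ with the bits $\beta_{t+1}$.

\subsection{Clashes}

Put $\lambda=\kappa/B$ and $\delta=2a\lambda$. A \emph{cell} is a dyadic interval of length $\lambda$.

\begin{Definition}
Two tokens are \emph{close} at time $t$ if their keys at time $t$ differ by at most $\delta$. They \emph{split} at time $s$ if they are close at time $s$ and their bits $\beta_{s+1}$ differ. They \emph{clash} if they split at time $s$ and are close at time $t$, for some $0\le s<t\le T$. A token \emph{survives} if it clashes with no token of smaller index.
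\end{Definition}

In particular, no two survivors clash.

\begin{Lemma}\label{lem:clash}
Fix all bits of a token $u$. The probability that another token $w$ clashes with $u$ is at most $8T^2\delta^2$.
\end{Lemma}

\begin{proof}
Fix $s<t$ and put $H=t-s$. The probability of splitting at time $s$ is at most $2\delta\cdot\frac12=\delta$. Condition on the bits of $w$ up to time $s+1$, and suppose that the pair splits at time $s$. Then
\[
x_t(w)-x_t(u)=2^{-H}(D+\eta),
\]
where $\eta=x_s(w)-x_s(u)$ satisfies $|\eta|\le\delta\le\frac12$, and $D$ is uniformly distributed on a set of $2^{H-1}$ odd integers. As $|D+\eta|\ge|D|/2$, closeness at time $t$ requires $|D|\le2\delta2^H$. There are at most $4\delta2^H$ odd integers in this range, so the conditional probability is at most $8\delta$. Summing over the at most $T^2$ choices of $(s,t)$ proves the lemma.
\end{proof}

\begin{Lemma}\label{lem:cells}
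With probability at least $5/6-o(1)$, at least $B/2$ tokens survive, and
\begin{equation}\label{eq:cells}
\text{for each $0\le t\le T$, every cell contains the key $x_t$ of a survivor.}
\end{equation}
\end{Lemma}

\begin{proof}
Put $\varepsilon=8T^2\delta^2/\lambda=32a^2T^2\kappa/B$. By \eqref{eq:parameters}, we have $\varepsilon\le1/(6\kappa)$. The expected number of clashing pairs is at most $B^2\varepsilon\lambda/2\le B/12$. Hence more than $B/2$ tokens fail to survive with probability at most $1/6$.

Fix a time $t$ and a cell $I$. Consider an additional, independent token conditioned on $x_t\in I$, and let $\rho_i$ be the probability that it clashes with token $i$, given the bits of $i$. The random variables $\rho_1,\dots,\rho_B$ are independent. The conditioning event has probability $\lambda$, so Lemma~\ref{lem:clash} gives $0\le\rho_i\le\varepsilon$. Applying the same lemma with the roles of the two tokens exchanged gives $\mathbb E\rho_i\le\varepsilon\lambda$. Therefore $\mathbb E\exp(\rho_i/\varepsilon)\le1+(\mathrm e-1)\lambda$, and
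\[
\mathbb P\Bigl(\sum_i\rho_i>\tfrac12\Bigr)\le\mathbb P\Bigl(\sum_i\rho_i/\varepsilon>3\kappa\Bigr)\le\exp\bigl((\mathrm e-1)\kappa-3\kappa\bigr)\le\mathrm e^{-\kappa}.
\]

Now reveal the tokens in order. Whenever $\sum_{i<j}\rho_i\le\frac12$, the conditional probability that token $j$ has its key $x_t$ in $I$ and survives is at least $\lambda/2$. Thus the probability that $I$ contains no survivor at time $t$ is at most
\[
\mathrm e^{-\kappa}+(1-\lambda/2)^B\le2\mathrm e^{-\kappa/2}\le2B^{-4}.
\]
There are at most $B^2$ choices of $(t,I)$.
\end{proof}

\subsection{Windows}

\begin{Definition}
Given a set of tokens, a \emph{window} at time $c_j$ is a sequence $w_1,\dots,w_a$ of tokens that are consecutive in the order of that set by $x_{c_j}$, and such that
\[
\bigl(\beta_{c_j+1}(w_i),\dots,\beta_{c_j+a}(w_i)\bigr)=(\underbrace{1,\dots,1}_{a-i},\underbrace{0,\dots,0}_{i})\qquad(1\le i\le a).
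\]
\end{Definition}

The bits of a token determine its position in a window. Hence distinct windows at the same time are disjoint.

\begin{Lemma}\label{lem:windows}
Consider the windows for the set of all $B$ tokens. For a suitable constant $\Lambda$, the following holds with probability $1-o(1)$: for $1\le q\le m$, every set of at least $B(\Lambda\ell/q)^{1/(a-1)}$ tokens contains a window at time $c_j$ for all but at most $q-1$ values of $j$.
\end{Lemma}

\begin{proof}
Fix a set $Y$ of $s$ tokens and an index $j$. Sort the tokens into $2^h=2B\cdot4^a$ bins according to their bits at times $(j-1)h+1,\dots,jh$. A bin specifies three things:
\begin{itemize}\itemsep=0pt
\item a dyadic interval of length $1/(2B)$ containing $x_{c_j}$, which we call a box;
\item one of $2^a$ equal subintervals of that box;
\item the bits $\beta_{c_j+1},\dots,\beta_{c_j+a}$.
\end{itemize}
In each box, designate $a$ bins: the $i$-th uses the $i$-th subinterval and the bits required of $w_i$. Call the box \emph{good} if it contains exactly one token of $Y$ in each designated bin, and no other token at all. A good box gives a window in $Y$.

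Condition on the bins of the tokens outside $Y$. At least $B$ boxes contain none of them. If the number of tokens in $Y$ were Poisson with mean $s$, the numbers of them in the bins would be independent and Poisson with mean $\mu=s/(2B\cdot4^a)$. Each of these $B$ boxes would then be good, independently, with probability $\mu^a\mathrm e^{-s/(2B)}\ge\mu^a/2$. A Poisson variable with mean $s$ equals $s$ with probability at least $1/(\mathrm e\sqrt s)$. Hence, in the actual model, the probability that no box is good is at most
\[
\mathrm e\sqrt B\,\exp\bigl(-\gamma s(s/B)^{a-1}\bigr),\qquad\gamma=\tfrac12(2\cdot4^a)^{-a}.
\]
These events depend on disjoint sets of bits for different $j$, so they are independent.

Put $\Lambda=4/\gamma$. For a given $q$, it suffices to consider sets of size $s=\lceil B(\Lambda\ell/q)^{1/(a-1)}\rceil$, and we may assume $s\le B$. Note that $s\ge B/m\ge m\ge q$. The probability that some such set has no good box for $q$ values of $j$ is at most
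\[
B^s\bigl(\mathrm e\,m\sqrt B\bigr)^q\exp(-\gamma\Lambda\ell s)\le B^{3s}\mathrm e^{-4\ell s}\le B^{-s}.
\]
The sum over $q$ is at most $m/B=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sequence}]
Fix an outcome satisfying Lemmas~\ref{lem:cells} and~\ref{lem:windows}, and keep only the survivors. Let $P_t$ be their order by $x_t$, and let $\mathcal X_j$ consist of their windows at time $c_j$. A window for all $B$ tokens that consists of survivors is also a window for the survivors. This proves (3).

By \eqref{eq:cells}, the keys of any $a$ consecutive vertices of $P_t$ lie in an interval of length $a\lambda$, so these vertices are pairwise close. By \eqref{eq:cells} at time $t+1$, each dyadic interval of length $2\lambda$ contains keys $x_t$ of survivors with both values of $\beta_{t+1}$. Consequently, the keys $x_t$ of a mixed pair differ by at most $4\lambda\le\delta$. It also follows that the two ends of the junction have keys $x_t>1-2\lambda$ and $x_t<2\lambda$. They are not close at time $t$, which proves the second sentence of (1).

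An edge of $P_t$ whose ends have equal bits $\beta_{t+1}$ is also an edge of $P_{t+1}$. We therefore have:
\begin{enumerate}\itemsep=0pt
\item[(i)] every pair in $E_t$ is close at time $t$ or at time $t+1$;
\item[(ii)] every pair in $E_t$ is an edge of $P_{t+1}$ or splits at time $t$.
\end{enumerate}
Suppose that a pair lies in $E_s$ and in $E_t$, with $s<t$, but is not an edge of $P_t$. By repeated use of (ii), it splits at one of the times $s,\dots,t-1$. By (i), it then clashes. This is impossible, and (1) follows.

For (2), consider a long pair $\{w_i,w_k\}$, with $k\ge i+2$, in a window at time $c=c_j$. Put $r=c+a-k$. The tokens $w_1,\dots,w_k$ all have bit $1$ at times $c+1,\dots,r$, so they remain consecutive in $P_c,\dots,P_r$. At time $r+1$, the token $w_k$ has bit $0$, while $w_1,\dots,w_{k-1}$ have bit $1$. Thus the pair splits at time $r$. Since it does not clash, it is not close after time $r$ and does not split before time $r$. We now check that it lies in no $E_t$.
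\begin{itemize}\itemsep=0pt
\item If $t>r$, this follows from (i).
\item If $t<r$ and the pair were in $E_t$, then (ii) would make it an edge of $P_r$, which it is not.
\item If $t=r$, the pair is not an edge of $P_r$, and it is not an edge of $P_{r+1}$ because it is not close at time $r+1$. Nor is it mixed, since the last token before $w_k$ with the other bit is $w_{k-1}$.
\end{itemize}
Finally, $c_{j'}>r$ for $j'>j$, so the pair lies in no later window. This proves (2).
\end{proof}

\section{Spheres with large transversal numbers from shuffles}\label{sec:main}

We now combine the preceding constructions. A vertex set is called \emph{free} if it contains no facet.

\subsection{The construction}

\begin{Theorem}\label{thm:main}
Let $d\ge4$, and put $\theta=1-1/\bigl(3(\lceil d/2\rceil-1)\bigr)$. For every $n>d$, there is a PL $(d-1)$-sphere $\Sigma$ with $n$ vertices such that
\[
\alpha(\Sigma)=O\bigl(n^\theta(\log n)^{10/3}\bigr).
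\]
\end{Theorem}

\begin{proof}
Put $a=\lceil d/2\rceil$ and $a'=\lfloor d/2\rfloor$. For large $\ell$, take $m$ disjoint copies of the tokens and paths of Proposition~\ref{prop:sequence}. We call these copies \emph{blocks} and write $P^b_t$ and $\mathcal X^b_j$ for the objects in block $b$.

\smallskip
\emph{Step 1: a $3$-sphere.} Form a cycle $C$ from $P_0^1,\dots,P_0^m$, with one auxiliary vertex between consecutive paths. The join of $C$ with the boundary of a triangle contains a tube over $C$, and so gives a configuration.

Go through the pairs $b<b'$ in lexicographic order. Each block then meets its partners in increasing order. For the pair $(b,b')$, use Proposition~\ref{prop:shuffle} to advance block $b$ to time $c_{b'}$ and block $b'$ to time $c_b$. Then apply Proposition~\ref{prop:join} to these two block paths.

The shuffles are permitted by Proposition~\ref{prop:sequence}\,(1), since all edges within a block come from its initial path and its earlier shuffles. The joins are permitted because each pair of blocks is used only once. We obtain a $3$-sphere $\Sigma_3$ containing
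\[
P^b_{c_{b'}}*P^{b'}_{c_b}\qquad\text{for all } b<b'.
\]
Every edge of $\Sigma_3$ within a block lies in one of the sets $E_t$ of that block. The number of auxiliary vertices is $O(mT)=O(m^2\ell)=o(B)$.

\smallskip
\emph{Step 2: stacking.} If $d=4$, put $\Sigma=\Sigma_3$. Otherwise, take new simplices $W$ and $W'$ with $a-2$ and $a'-2$ vertices, and one more new vertex $u$. The join of $\Sigma_3$ with the boundary of the simplex $W\cup W'\cup\{u\}$ is a $(d-1)$-sphere. It contains the balls
\[
\bigl(W*P^b_{c_{b'}}\bigr)*\bigl(W'*P^{b'}_{c_b}\bigr)\qquad(b<b').
\]
Apply Proposition~\ref{prop:stack} to each of them in turn. For $\mathcal X$ take $\mathcal X^b_{b'}$, and for $\mathcal X'$ take the initial $a'$-vertex subpaths of the members of $\mathcal X^{b'}_b$. By Proposition~\ref{prop:sequence}\,(2), none of the long pairs concerned is an edge at the moment when it is needed. The facets of each ball, and the facets $V(X)\cup V(X')$ obtained from it, contain tokens of exactly the two blocks $b$ and $b'$. They are therefore unaffected by the other applications. Let $\Sigma$ be the resulting sphere.

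In both cases, $\Sigma$ has the following property:
\begin{equation}\label{eq:pair}
\text{for $b\ne b'$, no free set contains both a member of $\mathcal X^b_{b'}$ and a member of $\mathcal X^{b'}_b$.}
\end{equation}

\smallskip
\emph{Step 3: free sets.} Let $Y$ be a free set, and let $y_1\ge y_2\ge\dots\ge y_m$ be the sizes of its intersections with the blocks. We claim that
\[
y_{2q}<B(\Lambda\ell/q)^{1/(a-1)}\qquad\text{whenever } 2q\le m.
\]
Suppose not, and consider the $2q$ blocks with the largest intersections. By Proposition~\ref{prop:sequence}\,(3), for each such block $b$ there are at most $q-1$ indices $b'$ for which $Y$ contains no member of $\mathcal X^b_{b'}$. This excludes at most $2q(q-1)$ of the $q(2q-1)$ pairs of these blocks. Any remaining pair contradicts \eqref{eq:pair}, which proves the claim.

Using $y_1\le B$ and $y_{2q+1}\le y_{2q}$, and counting all auxiliary vertices as well, we get
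\[
|Y|\le2B+2B\sum_{q=1}^m(\Lambda\ell/q)^{1/(a-1)}=O\bigl(Bm^{1-1/(a-1)}\ell^2\bigr).
\]
Here we used $q^{-1/(a-1)}\le m^{1-1/(a-1)}/q$. The number of vertices of $\Sigma$ is
\[
n_\ell=\Theta(mB)=\Theta\bigl(B^{3/2}/\ell^2\bigr),
\]
so that $\ell=\Theta(\log n_\ell)$ and $m=\Theta\bigl(n_\ell^{1/3}\ell^{-4/3}\bigr)$. Hence
\[
\alpha(\Sigma)=O\bigl(n_\ell\,m^{-1/(a-1)}\ell^2\bigr)=O\bigl(n_\ell^{\theta}\ell^{10/3}\bigr).
\]

\smallskip
\emph{Step 4: all values of $n$.} The connected sum of $\Sigma$ and $\Sigma'$ along a facet has $d$ fewer vertices than the two have together. A free set of the sum becomes free in either summand after restriction and removal of at most one vertex. Thus the sum has $\alpha\le\alpha(\Sigma)+\alpha(\Sigma')+2$.

Start with the boundary of a $d$-simplex. Repeatedly add the largest of the spheres above that keeps the number of vertices at most $n$. The ratios $n_{\ell+1}/n_\ell$ are bounded, so the number of missing vertices decreases geometrically until it is bounded. Supply the remaining vertices by sums with boundaries of $d$-simplices. The bounds for the summands add up to $O\bigl(n^\theta(\log n)^{10/3}\bigr)$.
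\end{proof}

\begin{Corollary}\label{cor:ratio}
For every $d\ge4$, the maximum transversal ratio of a simplicial $(d-1)$-sphere with $n$ vertices tends to $1$ as $n\to\infty$. The same holds for the triangulations of any fixed closed connected PL manifold of dimension at least three.
\end{Corollary}

\begin{proof}
We have $\tau/n=1-\alpha/n$ and $\theta<1$. For a manifold, take the connected sum of a fixed triangulation with the spheres of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Dimension three}

For $3$-spheres, Theorem~\ref{thm:main} is sharp up to the logarithmic factor. The opposite inequalities below are known~\cite{BDL,NZ2}, and we include their short proof.

\begin{Theorem}\label{thm:three}
There are constants $c,c'>0$ such that, for every $n\ge5$,
\begin{align*}
c\,n^{2/3}\le{}&\min_\Sigma\alpha(\Sigma)\le c'n^{2/3}(\log n)^{10/3},\\
c\,n^{1/3}(\log n)^{-10/3}\le{}&\max_\Sigma\chi(\Sigma)\le c'n^{1/3},
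\end{align*}
where $\Sigma$ ranges over the simplicial $3$-spheres with $n$ vertices. In particular, the maximum transversal number is $n-n^{2/3+o(1)}$.
\end{Theorem}

\begin{proof}
The upper bound on $\alpha$ is Theorem~\ref{thm:main} for $d=4$, and the lower bound on $\chi$ follows from $\chi\ge n/\alpha$.

Conversely, consider any set of $y$ vertices of a $3$-sphere. Vertex links are $2$-spheres, so each vertex lies in at most $2y$ facets within this set. The set thus contains at most $y^2/2$ facets. Select each of its vertices independently with probability $p=y^{-1/3}$, and delete one vertex from each selected facet. This leaves a free set of expected size at least
\[
py-p^4y^2/2=y^{2/3}/2.
\]
Taking $y=n$ gives the lower bound on $\alpha$. Removing such free sets repeatedly halves the number $y$ of remaining vertices in $O(y^{1/3})$ steps, and so gives a coloring with $O(n^{1/3})$ colors.
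\end{proof}

\begin{Remark}
For general $d$, a simplicial $(d-1)$-sphere has $O(n^{\lfloor d/2\rfloor})$ facets by the upper bound theorem~\cite{Sta}. The same deletion argument then gives $\alpha(\Sigma)=\Omega\bigl(n^{\lceil d/2\rceil/(d-1)}\bigr)$. For $d\ge5$, this exponent is smaller than $\theta$. For $4$-spheres, for example, the two exponents are $3/4$ and $5/6$. We do not know which is closer to the truth.
\end{Remark}

\end{document}
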